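\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\ud{\,\mathrm{d}}
\newcommand\ddt{\frac{\mathrm d}{\mathrm dt}}
\newcommand\e{\varepsilon}
\newcommand\en{\mathsf e}
\newcommand\LL{\mathcal L}
\newcommand\NN{\mathcal N}
\newcommand\MM{\mathcal M}
\newcommand\FF{\mathcal F}
\newcommand\pt{\partial_t}

\begin{document}
\parindent=0pt

\title[Sharp asymptotics for the damped NLKG equation]{Sharp asymptotics and logarithmic confinement for the damped nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global solutions of
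\[\pt^2u+2\alpha\pt u-\Delta u+u-|u|^{p-1}u=0\quad\text{on }[0,\infty)\times\RR^N,\]
for $\alpha>0$ and any energy subcritical $p>1$. For $N=1$, we prove soliton resolution in the whole range $p>1$, with the exact rate of convergence of multi-solitons and the next term in the positions of the solitons. For any $N$ and without symmetry, every global solution is bounded and concentrates in a ball of radius $(C+o(1))\log t$, with an optimal constant $C$. For $N\geq2$, we show that the one-dimensional law for the distances fails: there is a $19$-soliton whose minimal distance is at most $0.97\log t$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This article deals with the focusing damped Klein-Gordon equation
\begin{equation}\label{nlkg}
\pt^2u+2\alpha\pt u-\Delta u+u-f(u)=0,\quad x\in\RR^N,\quad f(u)=|u|^{p-1}u.
\end{equation}
Throughout, $\alpha>0$, $N\geq1$ and $p>1$, with $p<\frac{N+2}{N-2}$ if $N\geq3$. Let $F(u)=\frac{|u|^{p+1}}{p+1}$. The energy of a solution $\vec u=(u,\pt u)$ with values in $H^1\times L^2$ is
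\[
E(\vec u)=\int\en(\vec u)\ud x,\quad \en(\vec u)=\tfrac12\big((\pt u)^2+|\nabla u|^2+u^2\big)-F(u),
\]
and it satisfies $\ddt E(\vec u)=-2\alpha\|\pt u\|_{L^2}^2$. Set $S(u)=E(u,0)$. A \emph{bound state} is a nonzero critical point of $S$ in $H^1$. The positive radial one is the \emph{ground state} $Q$, and $m:=S(Q)>0$ is the least energy of a bound state. For $N=1$, the bound states are the translates of $\pm Q$, and
\begin{equation}\label{Q1}
Q(x)=c_Qe^{-x}\big(1+e^{-(p-1)x}\big)^{-\frac2{p-1}},\quad c_Q=(2p+2)^{\frac1{p-1}}.
\end{equation}

For $N=1$ and $p>2$, C\^ote, Martel and Yuan \cite{CMY} proved that a global solution converges to $0$, to a soliton, or to a sum of solitons of alternating signs at distances $\log t+O(1)$. In the last case, their error is $O(t^{-1})$ in the energy space, and $O(t^{-\vartheta})$ on the positions for any $\vartheta<\min(p-2,\frac14)$.

For $N\geq2$, radial global solutions converge \cite{BRS}. Without symmetry, bounded solutions decompose along sequences of times, under conditions on $N$ and $p$ \cite{F,LZ}. When $N\geq3$, the boundedness of nonradial global solutions was known for part of the subcritical range only; see \cite{Caz,F,LZ}. For $p>2$, multi-solitons with at most four ground states are classified in \cite{CMYZ,I3,I13,I22}, and symmetric ones are constructed in \cite{CD}. In all these examples, the minimal distance between solitons is equivalent to $\log t$.

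Our first result removes the condition $p>2$ from \cite{CMY} and gives the true size of both errors. For $K\geq2$, let
\[
\lambda_k=k-\frac{K+1}2,\quad \gamma_k=\frac{k(K-k)}2,\quad
\omega_p(t)=\begin{cases}t^{-p/2}&\text{if }1<p<2,\\ t^{-1}\sqrt{\log t}&\text{if }p=2,\\ t^{-1}&\text{if }p>2,\end{cases}
\]
and define $\tau_1,\dots,\tau_K$ by $\sum_k\tau_k=0$ and $c_Q^2e^{-(\tau_{k+1}-\tau_k)}=\alpha m\gamma_k$.

\begin{theorem}\label{th:1}
Let $N=1$ and $p>1$. Every global solution $\vec u$ of \eqref{nlkg} has one of the following behaviors as $t\to\infty$.
\begin{description}
\item[Vanishing] $\vec u(t)\to0$ in $H^1\times L^2$ at an exponential rate.
\item[Single soliton] $\vec u(t)\to(\pm Q(\cdot-\ell),0)$ in $H^1\times L^2$ at an exponential rate, for some $\ell\in\RR$.
\item[Multi-soliton] For some $K\geq2$, $\sigma=\pm1$, $\ell\in\RR$ and functions $z_1,\dots,z_K$,
\begin{equation}\label{rate}
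\Big\|u(t)-\sigma\sum_{k=1}^K(-1)^kQ(\cdot-z_k(t))\Big\|_{H^1}+\|\pt u(t)\|_{L^2}\asymp\omega_p(t),
\end{equation}
$\|\pt u(t)\|_{L^2}\asymp t^{-1}$, and
\begin{equation}\label{pos}
z_k(t)=\lambda_k\log t+\tau_k+\ell+
\begin{cases}(c_k+o(1))\,t^{-\frac{p-1}2}&\text{if }p<3,\\
c_\sharp\lambda_k\frac{\log^2t}t+O\big(\frac{\log t}t\big)&\text{if }p\geq3.\end{cases}
\end{equation}
The vector $(c_k)_k$, given in \eqref{ck}, is nonzero and depends only on $\alpha,p,K$. Moreover, $c_\sharp=\frac\alpha{20}(7-3K^2)$ if $p=3$, and $c_\sharp=\frac\alpha{20}(9-K^2)$ if $p>3$.
\end{description}
\end{theorem}

\begin{remark}
By \eqref{best} below, no other choice of centers improves \eqref{rate}, and \eqref{rate} determines the centers up to $O(\omega_p)$. Thus the rate $t^{-1}$ is false for $p\leq2$. Likewise, \eqref{pos} gives the exact order of the error on the positions, except for $K=3$ and $p>3$, where $c_\sharp=0$.
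\end{remark}

The second result holds in every dimension. It requires no symmetry, no decay of the data and no nondegeneracy of the bound states.

\begin{theorem}\label{th:2}
Every global solution $\vec u$ of \eqref{nlkg} is bounded in $H^1\times L^2$, and $\pt u(t)\to0$ in $L^2$. Let $E_\infty=\lim_{t\to\infty}E(\vec u(t))$. Every sequence $t_n\to\infty$ has a subsequence along which
\begin{equation}\label{dec}
\Big\|u(t_n)-\sum_{k=1}^KW_k(\cdot-z_{k,n})\Big\|_{H^1}\to0,\quad |z_{j,n}-z_{k,n}|\to\infty\quad(j\neq k),
\end{equation}
for some $K\geq0$ and bound states $W_k$. In any such decomposition,
\begin{equation}\label{conf}
\limsup_{n\to\infty}\frac{|z_{k,n}|}{\log t_n}\leq\frac{E_\infty-S(W_k)}{2m}.
\end{equation}
In particular, $\|\vec u(t)\|_{(H^1\times L^2)(|x|>C\log t)}\to0$ as $t\to\infty$ for every $C>\frac{E_\infty-m}{2m}$.
\end{theorem}

The last result shows that \eqref{conf} is optimal for all $N$, $p$ and $K$. It also shows that Theorem~\ref{th:1} does not extend to $N\geq2$, even for sums of ground states and $p>2$: both the $\log t$ law for the minimal distance and the rate $t^{-1}$ fail.

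\begin{theorem}\label{th:3}
In each of the following cases, there is a global solution such that
\[
\NN(t):=\Big\|\vec u(t)-\sum_{k=1}^K\sigma_k\big(Q(\cdot-z_k(t)),0\big)\Big\|_{H^1\times L^2}\to0,
\]
with signs $\sigma_k$ and centers $z_k$ as described.
\begin{enumerate}
\item For any $N\geq1$ and $K\geq2$: $\sigma_k=(-1)^k$ and $z_k(t)/\log t\to(\lambda_k,0,\dots,0)$.
\item For any $N\geq2$ and $p\geq\frac65$: $K=19$ and, for large $t$,
\[
0.93\log t\leq\min_{j\neq k}|z_j(t)-z_k(t)|\leq0.97\log t.
\]
Moreover, $\limsup_{t\to\infty}t^{0.97}\NN(t)>0$ for every choice of the centers.
\end{enumerate}
\end{theorem}

For $p>2$, part (i) is known \cite{CMY,CD}. Part (ii) uses a regular hexagon of solitons around one of opposite sign. The leading forces cancel in this configuration \cite[Remark 1.7]{CD}, and Ishizuka \cite{I16} proved, for $N=2$ and $p>2$, that it does not form a multi-soliton on its own. Here it is pulled open by a ring of twelve more solitons.

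\begin{remark}
For $N\geq2$, we do not prove that $K$ and the $W_k$ in \eqref{dec} are independent of the sequence of times. This part of the soliton resolution conjecture remains open.
\end{remark}

\begin{remark}
The proof of \eqref{conf} uses localized energies with weights that are almost affine near the solitons, an idea of Bethuel, Orlandi and Smets \cite{BOS} for parabolic fronts. The sharp constant comes from optimizing the position of the weight. The corrected centers $y_k$ and the general scheme of Section~\ref{S3} follow \cite{CMY,CMYZ}, and the topological argument follows \cite{CMM,CMY}. The limiting ODE system for $N=1$ and its linearization were studied in \cite{CZ}. Low powers were treated in \cite{Ng} for logarithmic two-solitons of the Schr\"odinger equation.
\end{remark}

\subsection{Notation and properties of the ground state}
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, $\|\vec u\|$ for the norm of $H^1\times L^2$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Positive and negative parts are denoted by $a_\pm\geq0$.

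The following facts are classical \cite{BL,CGNT,Kw}. Bound states and their gradients decay exponentially. One has $|\nabla Q|+|\nabla^2Q|\lesssim Q$, and both $Q$ and $-\partial_{|x|}Q$ are equivalent to $c_Q|x|^{-(N-1)/2}e^{-|x|}$ at infinity, for some $c_Q>0$. The operator $\LL=-\Delta+1-f'(Q)$ satisfies $\LL\nabla Q=0$. It has one negative eigenvalue $-\nu_0^2$, with a smooth, radial, exponentially decaying eigenfunction $Y$ such that $\|Y\|_{L^2}=1$, and
\begin{equation}\label{coer0}
\langle\LL v,v\rangle\geq c\|v\|_{H^1}^2-C\langle v,Y\rangle^2-C|\langle v,\nabla Q\rangle|^2.
\end{equation}
Write $x=(x_1,x')$. Every bound state $W$ satisfies
\begin{equation}\label{marg}
\int\en(W,0)\ud x'=\int(\partial_1W)^2\ud x'\geq0\quad\text{for all }x_1.
\end{equation}
Indeed, testing $S'(W)=0$ with $\chi(x_1)\partial_1W$ shows that the difference of the two sides is constant in $x_1$, and it is integrable. In particular, $\langle\partial_iQ,\partial_jQ\rangle=m\delta_{ij}$.

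\section{General properties of global solutions}
In this section, we prove Theorem~\ref{th:2}.

\subsection{Local theory}
We use the standard subcritical Cauchy theory in $H^1\times L^2$. See \cite[Theorem 2.3]{BRS} for $N\leq6$. The contraction argument of \cite{GV} covers all dimensions, the damping being a bounded linear perturbation. Maximal solutions are unique in the usual Strichartz class and depend continuously on the data. For each $B$ there are $\tau>0$ and $B'\geq B$ such that
\begin{equation}\label{lwp}
\|\vec u(t)\|\leq B\implies \vec u\text{ exists and }\|\vec u\|\leq B'\text{ on }[t,t+\tau].
\end{equation}
Let $\psi(x_1)$ and $\rho(x_1)$ be smooth and bounded with bounded derivatives. Multiply \eqref{nlkg} by $\psi\pt u$, $\psi'\partial_1u$ and $\rho u$. After the usual regularization, this gives
\begin{equation}\label{loc1}
\begin{aligned}
\ddt\int\Big(\psi\,\en(\vec u)-\frac{\psi'}{2\alpha}\pt u\,\partial_1u\Big)
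&=-2\alpha\int\psi(\pt u)^2\\&\quad+\frac1{2\alpha}\int\psi''\big((\partial_1u)^2+(\pt u)^2-\en(\vec u)\big),
\end{aligned}
\end{equation}
\begin{equation}\label{loc2}
\Big(\ddt+2\alpha\Big)\int\rho u\pt u=\int\rho\big((\pt u)^2-|\nabla u|^2-u^2+|u|^{p+1}\big)-\int\rho'u\partial_1u.
\end{equation}
For $\rho=1$, the last identity reads
\begin{equation}\label{vir}
\Big(\ddt+2\alpha\Big)\langle u,\pt u\rangle=\frac{p+3}2\|\pt u\|_{L^2}^2+\frac{p-1}2\|u\|_{H^1}^2-(p+1)E(\vec u).
\end{equation}

\subsection{Uniform bound}
Let $\vec u$ be a global solution.

\emph{Step 1.} We show that $\liminf_{t\to\infty}\|\vec u(t)\|<\infty$ by the classical concavity argument, as in \cite{BRS,CMY}. Suppose that $\|\vec u(t)\|\to\infty$, and set
\[
M=\tfrac12\|u\|_{L^2}^2+\alpha\int_0^t\|u\|_{L^2}^2,\quad D=\|\pt u\|_{L^2}^2+2\alpha\int_0^t\|\pt u\|_{L^2}^2.
\]
Then $M''$ is given by \eqref{vir}. By the energy identity, $M''\to\infty$, and $M''\geq(2+\frac{p-1}4)D$ for large $t$. The Cauchy-Schwarz inequality gives $(M'-\alpha\|u(0)\|_{L^2}^2)^2\leq2MD$. As $M'\to\infty$, we get $MM''\geq(1+\eta)(M')^2$ for large $t$, with $\eta=\frac{p-1}{16}$. Then $M^{-\eta}$ is eventually positive, concave and strictly decreasing, which is impossible.

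It follows that $E_\infty$ is finite and that $\pt u\in L^2((0,\infty)\times\RR^N)$.

\emph{Step 2.} Suppose that $\vec u$ is unbounded. Take any $B>\liminf\|\vec u\|$, and $\tau,B'$ as in \eqref{lwp}. Choose $s_n\to\infty$ with $\|\vec u(s_n)\|>B'$, and let $t_n$ be the last time before $s_n$ at which $\|\vec u\|=B$. Then $t_n\to\infty$, $s_n>t_n+\tau$, and $B\leq\|\vec u\|\leq B'$ on $[t_n,t_n+\tau]$. Hence the norm of $\langle u,\pt u\rangle$ in $L^2(t_n,t_n+\tau)$ tends to $0$.

Integrate \eqref{vir} against $\chi(t-t_n)$, where $0\leq\chi\in C_c^\infty(0,\tau)$ and $\int\chi=1$. The left-hand side tends to $0$, so $\frac{p-1}2B^2\leq(p+1)E_\infty$. This is false for large $B$. Thus $\vec u$ is bounded.

\subsection{Decomposition along sequences of times}
Let $\bar u(t)=\int\chi(s)u(t+s)\ud s$, with $0\leq\chi\in C_c^\infty(0,1)$ of integral $1$, and let $U(t)=\int|u(t)|^{p+1}$. As $t\to\infty$, $u(t+s)-u(t)\to0$ in $L^2$, hence in $L^{p+1}$, uniformly for $s\in[0,1]$. Averaging \eqref{nlkg} therefore gives
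\[
(1-\Delta)\bar u(t)=f(u(t))+o(1)=f(\bar u(t))+o(1)\quad\text{in }H^{-1}.
\]
So $\|\bar u\|_{H^1}^2$ and $(\bar u,u)_{H^1}$ both equal $U+o(1)$. The quantities $U$ and $\|\vec u\|^2=2E+\frac2{p+1}U$ vary by $o(1)$ on $[t,t+1]$. Averaging \eqref{loc2} with $\rho=1$ then gives $\|\vec u\|^2=U+o(1)$. Consequently,
\[
\|\pt u\|_{L^2}^2+\|u-\bar u\|_{H^1}^2=\|\vec u\|^2-2(\bar u,u)_{H^1}+\|\bar u\|_{H^1}^2\to0,
\]
and $S'(u(t))\to0$ in $H^{-1}$.

By concentration-compactness (\cite{PLL}, \cite[Chapter 8]{Wi}), a bounded sequence of $H^1$ along which $S'\to0$ has a subsequence that is, up to $o(1)$ in $H^1$, a finite sum of bound states with mutually diverging centers. This is \eqref{dec}. It implies
\begin{equation}\label{L1}
\Big\|\en(\vec u(t_n))-\sum_k\en(W_k,0)(\cdot-z_{k,n})\Big\|_{L^1}\to0,\quad E_\infty=\sum_kS(W_k).
\end{equation}

\subsection{Logarithmic confinement}
We prove \eqref{conf}, so we may assume $E_\infty\geq m$. By rotation invariance, it is enough to bound from above the first coordinate $\zeta_n$ of $z_{k,n}$. Fix $\beta\in(\frac12,1)$ and let $\phi(s)=\frac1{2\beta}\log(1+e^{2\beta s})$. Then
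\[
0\leq\phi(s)-s_+\leq1,\quad 0<\phi'<1,\quad0<\phi''(s)\leq2e^{-2\beta|s|},\quad|\phi'''|\leq2\beta\phi''.
\]
Below, $\eta>0$ is small and $T$ is large depending on $\eta$. The constants $C$ depend on $\vec u$ and $\beta$, but not on $\eta$ or $T$. Set $L=\beta^{-2}\log T$, $b=\frac{E_\infty}{2m}L$ and, for $a\in\RR$,
\begin{gather*}
\psi_a=\phi(x_1-a)-\phi(x_1-b-L),\quad\rho_a=\phi''(x_1-a)+\phi''(x_1-b-L),\\
I(t,a)=\int\Big(\psi_a\en(\vec u)-\frac{\psi_a'}{2\alpha}\pt u\,\partial_1u+A\rho_au\pt u\Big),\\
\Psi(t)=\max_{a\in\RR}\Big(I(t,a)-\frac m{2L}(a-b)^2\Big).
\end{gather*}
The constant $A$ is fixed in Step 1. Since $|\partial_aI|\leq C$, the maximum is attained, and only at points with $|a|\leq CL$. We consider only $a=O(L)$, so that $|\psi_a|\leq CL$.

\emph{Step 1. Time derivative of $I$.} We have $|\psi_a''|\leq\rho_a$ and $|\rho_a'u\partial_1u|\leq\beta\rho_a(|\nabla u|^2+u^2)$. For $A$ large, \eqref{loc1}, \eqref{loc2} and Young's inequality thus give
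\[
\pt I\leq CL\|\pt u\|_{L^2}^2+\int\rho_a\big(C|u|^{p+1}-|\nabla u|^2-u^2\big).
\]
Tile $\RR^N$ by unit cubes. On each cube, $\rho_a$ varies by a factor at most $e^2$. By the Sobolev inequality, there is $\kappa>0$ such that the cubes where the $H^1$ norm of $u(t)$ is at most $\kappa$ contribute nonpositively. Let $Z(t)$ be the set of first coordinates of the centers of the other cubes. Then
\begin{equation}\label{dI}
\pt I(t,a)\leq CL\|\pt u\|_{L^2}^2+C\exp\big(-2\beta\operatorname{dist}(\{a,b+L\},Z(t))\big).
\end{equation}

\emph{Step 2. Almost positivity.} Let $\bar\en(t,x_1)=\int\en(\vec u(t))\ud x'$. There are $t_0$ and $B$, depending on $\eta$, such that for $t\geq t_0$ and $\zeta\in Z(t)$,
\[
\|\pt u(t)\|_{L^2}+\int_t^\infty\|\pt u\|_{L^2}^2+\int\bar\en_-\leq\eta,\qquad\int_{|x_1-\zeta|\leq B}\bar\en_+\geq m-\eta.
\]
This follows by contradiction from \eqref{dec}, \eqref{L1} and \eqref{marg}, because in \eqref{dec} a cube carrying an $H^1$ norm larger than $\kappa$ stays at bounded distance from the set of centers.

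Given $M\in[m,E_\infty]$, we say that $\zeta$ \emph{carries mass} $M$ at time $t\geq t_0$ if $\int_{|x_1-\zeta|\leq\eta L}\bar\en_+\geq M-\eta$. For $T$ large, every $\zeta\in Z(t)$ carries mass $m$. If $\zeta$ carries mass $M$ and $0\leq\varphi\leq CL$, then
\begin{equation}\label{mass}
\int\varphi\,\bar\en\ud x_1\geq M\inf_{|x_1-\zeta|\leq\eta L}\varphi-C\eta L.
\end{equation}
Apply this to $\varphi=\psi_a=(\min(x_1,b+L)-a)_++O(1)$ with $a=b-ML/m$. We obtain
\begin{equation}\label{Psilow}
\Psi(t)\geq M\Big(\min(\zeta,b+L)-\frac{E_\infty-M}{2m}L\Big)-C\eta L.
\end{equation}
Taking $M=m$, we see that $\Psi(t)\leq mL/4$ implies $Z(t)\subset(-\infty,b]$.

\emph{Step 3. Maximum points avoid the solitons.} Let $t\geq t_0$, let $a$ realize $\Psi(t)$, and let $\zeta\in Z(t)$. We claim that $|\zeta-a|\geq\beta L/2$. Maximality gives $I(t,a+h)-I(t,a)-h\partial_aI(t,a)\leq\frac{mh^2}{2L}$. Hence, for $|h|\leq L$,
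\[
\int\varphi_h\bar\en\ud x_1\leq\frac{mh^2}{2L}+C\eta L,\quad\varphi_h=\phi(x_1-a-h)-\phi(x_1-a)+h\phi'(x_1-a).
\]
By convexity, $0\leq\varphi_h\leq|h|$. We first apply \eqref{mass} to
\[
\varphi_{L/2}+\varphi_{-L/2}=(L/2-|x_1-a|)_++O(1).
\]
This gives $m(L/2-|\zeta-a|)\leq mL/4+C\eta L$, so $|\zeta-a|\geq L/5$. Next take $h=L\operatorname{sgn}(\zeta-a)$. By the bound just proved, $\varphi_h\geq L-|\zeta-a|-C\eta L$ for $|x_1-\zeta|\leq\eta L$. Now \eqref{mass} gives $m(L-|\zeta-a|)\leq mL/2+C\eta L$, and the claim follows for small $\eta$.

\emph{Step 4. Conclusion.} We have $|\psi_a-a_-|\leq2+\min(|x_1|,CL)$. Dominated convergence gives $I(t_0,a)\leq E_\infty a_-+C\eta L$ for $T$ large. The choice of $b$ ensures $E_\infty a_-\leq\frac m{2L}(a-b)^2$, so $\Psi(t_0)\leq C\eta L$.

The function $\Psi$ is Lipschitz on $[t_0,T]$, and where it is differentiable, $\Psi'(t)=\pt I(t,a)$ for any maximum point $a$. As long as $\Psi\leq mL/4$, \eqref{dI} and Steps 2 and 3 give
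\[
\Psi'\leq CL\|\pt u\|_{L^2}^2+Ce^{-\beta^2L}=CL\|\pt u\|_{L^2}^2+C/T.
\]
By continuity, $\Psi\leq C\eta L$ on $[t_0,T]$.

Take $T=t_n$. For large $n$, $\zeta_n$ carries mass $S(W_k)$ at time $t_n$, by \eqref{L1} and \eqref{marg}. Then \eqref{Psilow} yields
\[
\zeta_n\leq\Big(\frac{E_\infty-S(W_k)}{2m}+C\eta\Big)\beta^{-2}\log t_n.
\]
Letting $n\to\infty$, then $\eta\to0$, then $\beta\to1$, we obtain \eqref{conf}. The last assertion of Theorem~\ref{th:2} follows by arguing along subsequences.\qed

\section{Dynamics near a sum of distant ground states}\label{S3}
Here $N\geq1$ is arbitrary. Fix $K\geq0$, signs $\sigma_k$, and $1<\theta<\min(2,\frac{p+1}2)$. For $z\in(\RR^N)^K$ with $r=\min_{j\neq k}|z_j-z_k|$ large, let
\begin{gather*}
Q_k=\sigma_kQ(\cdot-z_k),\quad Y_k=Y(\cdot-z_k),\quad R=\sum_kQ_k,\\
G=f(R)-\sum_kf(Q_k)=-S'(R).
\end{gather*}
Let $M_1(x)\geq M_2(x)$ be the two largest of the numbers $|Q_k(x)|$, and set
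\[
\delta=\|M_1^{p-1}M_2\|_{L^2}.
\]
For $K\leq1$, we put $r=\infty$ and $M_2=\delta=0$.

\subsection{Interaction estimates}
Define $J(|z|)=\int Q^p(x)Q(x+z)\ud x$ and $g=-J'/(2\alpha m)$. Since $p>1$, dominated convergence gives, for some $c_*>0$,
\[
g(r)\sim g_0(r):=c_*r^{-\frac{N-1}2}e^{-r},\quad J\asymp g_0,\quad|g'|\lesssim g_0\qquad(r\to\infty).
\]
The force on the $k$th soliton is
\[
\FF_k(z)=-\sum_{j\neq k}\sigma_j\sigma_k\,g(|z_k-z_j|)\frac{z_k-z_j}{|z_k-z_j|}.
\]

\begin{lemma}
For $v\in\RR$ and $j\neq k$,
\begin{gather}
|G|\lesssim M_1^{p-1}M_2,\quad|Q_k||f'(R+v)-f'(Q_k)|\lesssim M_1^{p-1}M_2+|v|+|v|^p,\label{pt}\\
\delta^2+\langle|Q_j|,|Q_k|\rangle^2+\int|Q_k|\,\big|G-f'(Q_k)(R-Q_k)\big|\lesssim e^{-\theta r},\label{int}\\
\langle G,\nabla Q_k\rangle=-2\alpha m\FF_k(z)+O(e^{-\theta r}).\label{force}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $G$ follows from the mean value theorem around the largest term of $R$. Distinguishing whether or not $|b|\leq|a|/2$, we have for all $p>1$
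\[
|a||f'(a+b)-f'(a)|\lesssim\max(|a|,|b|)^{p-1}\min(|a|,|b|).
\]
The right-hand side increases with $|b|$. Take $a=Q_k$ and $b=R-Q_k+v$. According to whether $|v|$ is smaller or larger than $\max_{j\neq k}|Q_j|$, we get the bound $M_1^{p-1}M_2$ or $|v|+|v|^p$. This proves \eqref{pt}.

The last integrand in \eqref{int} is $O(M_1^{p-1}M_2^2+M_1M_2^p)$. Where $|Q_k|=M_1$, this follows from $|f(a+b)-f(a)-f'(a)b|\lesssim|a|^{p-2}b^2$, valid for $|b|\leq K|a|$. Elsewhere $|Q_k|\leq M_2$, and we estimate the two terms separately. Moreover,
\[
M_1^{2p-2}M_2^2+M_1^{p-1}M_2^2+M_1M_2^p\lesssim(M_1M_2)^{\min(2,\frac{p+1}2)},
\]
and $\int(M_1M_2)^s\lesssim e^{-s'r}$ for $0<s'<s$. This proves \eqref{int}. Finally, \eqref{force} follows from \eqref{int} and $\langle\nabla f(Q_k),Q_j\rangle=-\sigma_j\sigma_k\nabla_{z_k}J(|z_k-z_j|)$.
\end{proof}

\subsection{Modulation}
Suppose that $u$ is close in $H^1$ to a sum $R(\tilde z)$ with distant centers. The implicit function theorem gives a unique $z$ near $\tilde z$ such that
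\begin{equation}\label{best}
u=R(z)+\e,\quad\langle\e,\nabla Q_k\rangle=0,\quad\|\e\|_{H^1}+|z-\tilde z|\lesssim\|u-R(\tilde z)\|_{H^1}.
\end{equation}
Along a solution, $z$ is $C^1$ in time. Set
\[
\NN=\|(\e,\pt u)\|,\quad P_k=\langle\pt u,\nabla Q_k\rangle,\quad y_k=z_k-\frac{P_k}{2\alpha m},\quad b_k=\langle\e,Y_k\rangle.
\]
In the rest of this section, $\NN+r^{-1}$ is small, and $o(1)$ refers to $\NN+r^{-1}\to0$.

\begin{lemma}
One has $|\dot z|+\|\pt\e\|_{L^2}\lesssim\|\pt u\|_{L^2}$, $|\dot\delta|\lesssim\NN\delta$, and
\begin{gather}
P_k=-\sum_j\langle\dot z_j\cdot\nabla Q_j,\nabla Q_k\rangle+O(\NN^2),\label{P}\\
\dot P_k+2\alpha P_k=\langle G,\nabla Q_k\rangle+O(\NN^2+\delta^2),\label{dP}\\
\dot y_k=-\frac{\langle G,\nabla Q_k\rangle}{2\alpha m}-\frac1m\sum_{j\neq k}\langle\dot z_j\cdot\nabla Q_j,\nabla Q_k\rangle+O(\NN^2+\delta^2),\label{yfine}\\
\dot y=\FF(y)+O(\NN^2+e^{-\theta r}).\label{y}
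\end{gather}
\end{lemma}

\begin{proof}
We have $\pt u=-\sum_j\dot z_j\cdot\nabla Q_j+\pt\e$, and the orthogonality gives $\langle\pt\e,\nabla Q_k\rangle=O(|\dot z|\|\e\|_{L^2})$. This proves the first bound and \eqref{P}. The bound on $\dot\delta$ holds almost everywhere, because $\log M_1$ and $\log M_2$ are Lipschitz in $z$, uniformly in $x$. Using \eqref{nlkg} and $\LL\nabla Q=0$,
\[
\dot P_k+2\alpha P_k=\langle G,\nabla Q_k\rangle+\int_0^1\big\langle(f'(R+s\e)-f'(Q_k))\e,\nabla Q_k\big\rangle\ud s+O(\NN^2).
\]
By \eqref{pt} and $|\nabla Q_k|\lesssim|Q_k|$, the integral is $O(\delta\NN+\NN^2)$, even for $p\leq2$. This is \eqref{dP}. Together with \eqref{P}, it gives \eqref{yfine}. Then \eqref{y} follows from \eqref{int}, \eqref{force} and $|\FF(y)-\FF(z)|\lesssim\NN e^{-r}$.
\end{proof}

\subsection{Energy estimates}
Let $\LL_z=-\Delta+1-\sum_kf'(Q_k)$. Localizing \eqref{coer0} with a partition of unity at scale $r$ gives
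\begin{equation}\label{coer1}
\langle\LL_zv,v\rangle\geq c\|v\|_{H^1}^2-C\sum_k\big(\langle v,Y_k\rangle^2+|\langle v,\nabla Q_k\rangle|^2\big).
\end{equation}
Moreover, $\LL_zY_k=-\nu_0^2Y_k+o(1)$ in $L^2$. Hence, with $\Theta v=v-\Lambda\sum_k\langle v,Y_k\rangle Y_k$ and $\Lambda$ a large constant,
\begin{equation}\label{coer2}
\langle\LL_zv,\Theta v\rangle\geq c\|v\|_{H^1}^2-C\sum_k|\langle v,\nabla Q_k\rangle|^2.
\end{equation}
For constants $0<\mu'\ll\mu\ll1$, define
\[
\MM_-=E(\vec u)-S(R)+\mu\langle\pt u,\Theta\e\rangle,\quad\MM_+=\MM_-+\mu'|b|^2.
\]

\begin{lemma}\label{le:M}
There are $c,C>0$ such that
\begin{gather}
c\NN^2\leq\MM_-+C|b|^2+C\delta^2,\quad\NN^2\lesssim|\MM_-|+|\MM_+|+\delta^2,\label{M1}\\
\dot\MM_\pm\leq-c|\MM_\pm|+C\delta^2.\label{M2}
\end{gather}
\end{lemma}

\begin{proof}
For $s\in[0,1]$, $S''(R+s\e)=\LL_z+o(1)$ as operators from $H^1$ to $H^{-1}$. Therefore $S'(u)=-G+\LL_z\e+o(\|\e\|_{H^1})$ in $H^{-1}$, and
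\begin{equation}\label{Eexp}
E(\vec u)-S(R)=\tfrac12\|\pt u\|_{L^2}^2+\tfrac12\langle\LL_z\e,\e\rangle-\langle G,\e\rangle+o(\NN^2).
\end{equation}
With \eqref{coer1} and $\|G\|_{L^2}\lesssim\delta$, this gives \eqref{M1} and $|\MM_\pm|\lesssim\NN^2+\delta^2$. Next, $\ddt S(R)=\sum_k\dot z_k\cdot\langle G,\nabla Q_k\rangle$, so
\[
\ddt\big(E(\vec u)-S(R)\big)\leq-\alpha\|\pt u\|_{L^2}^2+C\delta^2.
\]
By \eqref{coer2},
\begin{align*}
\ddt\langle\pt u,\Theta\e\rangle&=-\langle S'(u)+2\alpha\pt u,\Theta\e\rangle+O(\|\pt u\|_{L^2}^2)\\
&\leq-c\|\e\|_{H^1}^2+C\|\pt u\|_{L^2}^2+C\delta^2.
\end{align*}
Since $\ddt|b|^2=O(\NN^2)$, we obtain $\dot\MM_\pm\leq-c\NN^2+C\delta^2$, hence \eqref{M2}.
\end{proof}

\begin{lemma}\label{le:ode}
Let $X$ and $\omega>0$ be bounded and locally Lipschitz on $[T,\infty)$. If $\dot X\leq-c|X|+\omega$ and $|\dot\omega|\leq\frac c2\omega$, then $|X|\leq\big(\frac2c+\frac{|X(T)|}{\omega(T)}\big)\omega$.
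\end{lemma}

\begin{proof}
Let $X_\pm=X\pm\frac2c\omega$. Then $\dot X_\pm\leq\pm cX_\pm$. As $X_+$ is bounded, it is never negative. Also, $X_-(t)\leq|X(T)|e^{-c(t-T)}\leq|X(T)|\omega(t)/\omega(T)$.
\end{proof}

\section{Signs and distances in dimension one}
In this section and the next, $N=1$ and $\vec u$ is a global solution. By Theorem~\ref{th:2}, $u(t)$ approaches the set of sums of $K=E_\infty/m$ solitons with diverging distances. Different ordered sequences of signs give disjoint neighborhoods, so the signs are eventually constant. Thus \eqref{best} holds for all large $t$, with $z_1<\dots<z_K$, $\NN\to0$ and $r\to\infty$.

If $K\leq1$, we apply Lemma~\ref{le:ode} to $\MM_\pm$ with $\omega=e^{-ct/2}$. By \eqref{M1}, $\NN$ decays exponentially, and so does $\dot z$. This gives the first two cases of Theorem~\ref{th:1}.

From now on, $K\geq2$. The same lemma with $\omega=C\delta^2$ gives
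\begin{equation}\label{Nd}
\NN\lesssim\delta.
\end{equation}
Define $q_0=q_K=0$ and, for $1\leq k\leq K-1$,
\[
q_k=-\sigma_k\sigma_{k+1}\frac{c_Q^2}{\alpha m}e^{-(y_{k+1}-y_k)},\quad w_k=tq_k.
\]

\begin{proposition}\label{pr:first}
The signs $\sigma_k$ alternate. For some $\eta>0$ and $\ell\in\RR$,
\begin{gather*}
w_k=\gamma_k+O(t^{-\eta}),\quad\xi_k:=y_k-\lambda_k\log t-\tau_k-\ell=O(t^{-\eta}),\\
P_k=-m\lambda_kt^{-1}+O(t^{-1-\eta}),\quad\dot z_k=\lambda_kt^{-1}+O(t^{-1-\eta}),\quad\NN\lesssim\delta\lesssim\omega_p(t).
\end{gather*}
\end{proposition}

\begin{proof}
By \eqref{Q1}, $|Q'(x)+c_Qe^{-x}|\lesssim e^{-\theta x}$ on $\RR$. Also $\int Q^pe^{-x}=\int(Q-Q'')e^{-x}=2c_Q$. As $\theta<p$, it follows that $g(r)=\frac{c_Q^2}{\alpha m}e^{-r}+O(e^{-\theta r})$. By \eqref{y}, \eqref{Nd} and \eqref{int},
\begin{equation}\label{toda}
\dot y_k=q_{k-1}-q_k+O(|q|^\theta),\quad\dot q_k=-q_k\big((Dq)_k+O(|q|^\theta)\big),
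\end{equation}
where $(Dq)_k=2q_k-q_{k-1}-q_{k+1}$. The matrix $D$, of size $K-1$, is positive definite and satisfies $D\gamma=(1,\dots,1)$. Its inverse has the positive entries $\min(j,k)(K-\max(j,k))/K$.

\emph{Size of $q$.} The function $V=\sum_kq_k$ tends to $0$, and $-\dot V=q\cdot Dq+O(|q|^{1+\theta})\asymp|q|^2$. Hence
\[
V(t)\gtrsim\int_t^\infty|q|^2\gtrsim\int_t^\infty|\dot q|\geq|q(t)|.
\]
So $V\asymp|q|$ and $-\dot V\asymp V^2$, which gives $|q|\asymp t^{-1}$. Thus $w$ is bounded, and in the variable $s=\log t$,
\begin{equation}\label{LV}
\frac{\mathrm d}{\mathrm ds}\log|w_k|=\big(D(\gamma-w)\big)_k+O(e^{-(\theta-1)s}).
\end{equation}

\emph{Signs.} The function $\sum_j(D^{-1})_{kj}\log|w_j|$ is bounded above, and its derivative in $s$ is $\gamma_k-w_k+o(1)$. This excludes $w_k<0$, so $\sigma_{k+1}=-\sigma_k$.

\emph{Convergence.} We use Volterra's Lyapunov function
\[
\mathcal H(w)=\sum_{k=1}^{K-1}\Big(w_k-\gamma_k-\gamma_k\log\frac{w_k}{\gamma_k}\Big)\geq0.
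\]
By \eqref{LV}, $\frac{\mathrm d}{\mathrm ds}\mathcal H=-(w-\gamma)\cdot D(w-\gamma)+O(e^{-(\theta-1)s})$. Hence $\mathcal H$ is bounded, and $w$ stays in a compact subset of $(0,\infty)^{K-1}$. There $\mathcal H\asymp|w-\gamma|^2$, so $\mathcal H$ decays exponentially in $s$. As $\sum_k\dot y_k=O(t^{-\theta})$, the estimate on $\xi$ follows. The right-hand side of \eqref{dP} is now $-2\alpha m\lambda_kt^{-1}+O(t^{-1-\eta})$. Integration gives the estimate on $P_k$, and \eqref{P} gives the one on $\dot z_k$.

\emph{Size of $\delta$.} All gaps $r_k=z_{k+1}-z_k$ equal $\log t+O(1)$. Splitting $\RR$ at the midpoints of the gaps, we find
\[
\delta^2\lesssim\sum_ke^{-2r_k}\int_{-\infty}^{r_k/2}e^{-2(p-1)|x|+2x}\ud x\lesssim\omega_p^2(t).\qedhere
\]
\end{proof}

\section{Sharp asymptotics in dimension one}

\subsection{Second order of the interactions}
Let $a_k=c_Qe^{-r_k/2}$ and $h_k=\sum_{j\leq k}\langle G,Q_j'\rangle$. Then $h_0=0$, and $h_K=\langle G,R'\rangle=0$ by translation invariance. Since $y-z=O(t^{-1})$,
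\begin{equation}\label{ak}
a_k^2=\alpha mq_k+O(t^{-2})=\alpha m\gamma_kt^{-1}+O(t^{-1-\eta}).
\end{equation}
The function $G_p(x)=2\sinh(px)-(2\sinh x)^p$ is positive for $x>0$. For $1<p<3$, set
\[
\kappa_p=\frac{4p}{p^2-1}+2\int_0^\infty G_p(x)e^{-x}\ud x\in(0,\infty).
\]

\begin{lemma}\label{le:h}
For $1\leq k\leq K-1$,
\[
h_k=2a_k^2-\begin{cases}(\kappa_p+o(1))a_k^{p+1}&\text{if }p<3,\\3r_ka_k^4+O(t^{-2})&\text{if }p=3,\\O(t^{-2})&\text{if }p>3.\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume $\sigma_k=1$ and $z_k+z_{k+1}=0$. Write $a=a_k\asymp t^{-1/2}$. The function $H=\frac12(R')^2-\frac12R^2+F(R)$ satisfies $H'=GR'$, so
\[
h_k=H(0)+\int_0^\infty G\sum_{j\leq k}Q_j'-\int_{-\infty}^0G\sum_{j>k}Q_j'.
\]
We have $R(0)=O(a^3)$ and $R'(0)=2Q'(r_k/2)+O(a^3)$. By \eqref{Q1}, $-Q'(r_k/2)=a-(\frac p{p^2-1}+o(1))a^p$. Hence
\[
H(0)=2a^2-\Big(\frac{4p}{p^2-1}+o(1)\Big)a^{p+1}+O(a^4).
\]
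The two integral terms are exchanged by $R(x)\mapsto-R(-x)$, so it suffices to expand the first. For $x>0$, we have $|\sum_{j\leq k}Q_j'|\lesssim ae^{-x}$. Since $M_1M_2\lesssim a^2$, we also have $|G|\lesssim a^2M_1^{p-2}$.

For $x>r_k/2$, we use $e^{-(x-r_k/2)}\lesssim M_1\lesssim1$. As $p>1$, this region contributes $O(a^4)$. For $0<x<r_k/2$, we have $M_1=|Q_{k+1}|\asymp ae^x$, so the integrand is $O(a^{p+1}e^{(p-3)x})$.

If $p>3$, the integral is therefore $O(a^4)$. If $p<3$, then for fixed $x$ we have $a^{-p}G(x)\to G_p(x)$ and $a^{-1}\sum_{j\leq k}Q_j'(x)\to-e^{-x}$, and dominated convergence applies. If $p=3$, we use $G=3Q_{k+1}^2(R-Q_{k+1})+O(M_1M_2^2)$ and \eqref{Q1}. On $(0,r_k/2)$ the integrand equals
\[
-3a^4\big(1+O(e^{-2x}+a^2e^{2x})\big),
\]
and its integral is $-\frac32r_ka^4+O(a^4)$.
\end{proof}

\subsection{Expansion of the centers}
Let $\nu=\frac{p-1}2$, and define a symmetric $K\times K$ matrix $A$ by
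\[
(A\xi)_k=\gamma_{k-1}(\xi_k-\xi_{k-1})-\gamma_k(\xi_{k+1}-\xi_k).
\]
Here $\gamma_0=\gamma_K=0$. The matrix $A$ maps the sequence $(k^j)_k$ to $\frac{j(j+1)}2k^j$ plus a polynomial in $k$ of lower degree. Its eigenvalues are thus $\frac{j(j+1)}2$ for $0\leq j\leq K-1$. Since $\gamma_{k-1}-\gamma_k=\lambda_k$, we have $A\lambda=\lambda$.

By \eqref{Q1}, $\langle Q_k',Q_{k+1}'\rangle=a_k^2(r_k+O(1))$, and $\langle Q_j',Q_k'\rangle=O(t^{-2}\log t)$ for $|j-k|\geq2$. Thus \eqref{yfine}, \eqref{ak} and Proposition~\ref{pr:first} give
\[
\dot y_k=\frac{h_{k-1}-h_k}{2\alpha m}-\alpha(\gamma_k\lambda_{k+1}+\gamma_{k-1}\lambda_{k-1})\frac{\log t}{t^2}+O(\omega_p^2).
\]
Insert Lemma~\ref{le:h}, \eqref{ak} and $w_k=\gamma_ke^{-(\xi_{k+1}-\xi_k)}$. Note that $\omega_p^2=o(t^{-1-\nu})$ for $p<3$, and that $m=\frac43$ for $p=3$. With $s=\log t$, we obtain
\[
\frac{\mathrm d\xi}{\mathrm ds}+A\xi=O(|\xi|^2)+\begin{cases}(\Phi+o(1))e^{-\nu s}&\text{if }p<3,\\ \Phi\,se^{-s}+O(e^{-s})&\text{if }p\geq3,\end{cases}
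\]
where
\[
\Phi_k=\begin{cases}\frac12\kappa_p(\alpha m)^\nu\big(\gamma_k^{1+\nu}-\gamma_{k-1}^{1+\nu}\big)&\text{if }p<3,\\
-\alpha(\gamma_k\lambda_{k+1}+\gamma_{k-1}\lambda_{k-1})+2\alpha\mathbf 1_{p=3}(\gamma_k^2-\gamma_{k-1}^2)&\text{if }p\geq3.\end{cases}
\]
Project on the eigenvectors of $A$. We integrate from $s=\infty$ for the eigenvalue $0$, and forward for the others. A bound $|\xi|\lesssim e^{-\eta s}$ then implies $|\xi|\lesssim e^{-\eta's}$ for all $\eta'<\min(2\eta,\nu,1)$. After finitely many steps, $|\xi|^2$ is absorbed in the other error terms.

For $p<3$, one more integration gives $\xi_k=(c_k+o(1))t^{-\nu}$, where
\begin{equation}\label{ck}
(c_k)_k=(A-\nu)^{-1}\Phi.
\end{equation}
This vector is nonzero because $\Phi_1>0$.

For $p\geq3$, only the eigenvalue $1$ is resonant, and $\xi=\frac{\Phi\cdot\lambda}{2|\lambda|^2}s^2e^{-s}\lambda+O(se^{-s})$. We use
\[
\lambda_k\lambda_{k+1}=\frac{K^2-1}4-2\gamma_k,\quad\sum_k\gamma_k=|\lambda|^2,\quad\sum_k\gamma_k^2=\frac{K^2+1}{10}|\lambda|^2
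\]
to compute
\[
\frac{\Phi\cdot\lambda}{2|\lambda|^2}=-\frac\alpha{|\lambda|^2}\sum_k\big(\gamma_k\lambda_k\lambda_{k+1}+\mathbf 1_{p=3}\gamma_k^2\big)=c_\sharp.
\]
As $z-y=O(t^{-1})$, this proves \eqref{pos}.

\subsection{Exact rate of convergence}
We know that $\NN\lesssim\omega_p$ and $\|\pt u\|_{L^2}\gtrsim|P_1|\gtrsim t^{-1}$. This completes the proof of Theorem~\ref{th:1} for $p>2$.

Let $p\leq2$. For $h\in[0,1]$, the difference $v(t)=u(t+h)-u(t)$ satisfies, uniformly in $h$,
\begin{gather*}
\|\pt^2v+2\alpha\pt v+\LL_zv\|_{L^2}=o(1)\|v\|_{L^2},\\
\langle v,Q_k'\rangle=\int_t^{t+h}P_k+O(\omega_p^2)=O(t^{-1}).
\end{gather*}
Set
\[
X_-=\tfrac12\|\pt v\|_{L^2}^2+\tfrac12\langle\LL_zv,v\rangle+\mu\langle\pt v,\Theta v\rangle,\quad X_+=X_-+\mu'\sum_k\langle v,Y_k\rangle^2.
\]
The sum of the first two terms of $X_-$ has derivative $-2\alpha\|\pt v\|_{L^2}^2+o(\|\vec v\|^2)$. Using \eqref{coer1} and \eqref{coer2} as in Lemma~\ref{le:M}, we get
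\[
\|\vec v\|^2\lesssim|X_-|+|X_+|+t^{-2},\quad\dot X_\pm\leq-c|X_\pm|+Ct^{-2}.
\]
By Lemma~\ref{le:ode}, $\|\vec u(t+h)-\vec u(t)\|\lesssim t^{-1}$ uniformly in $h\in[0,1]$. Since
\[
\pt u(t)=u(t+1)-u(t)-\int_0^1\big(\pt u(t+h)-\pt u(t)\big)\ud h,
\]
we obtain $\|\pt u\|_{L^2}\lesssim t^{-1}$. Integrating \eqref{nlkg} on $[t,t+1]$ similarly gives $\|S'(u(t))\|_{H^{-1}}\lesssim t^{-1}$. Hence
\[
\|G\|_{H^{-1}}\lesssim\|\e\|_{H^1}+t^{-1}.
\]
As $t^{-1}=o(\omega_p)$, it remains to check that $\|G\|_{H^{-1}}\gtrsim\omega_p$. We use the normalization of Lemma~\ref{le:h}. If $p<2$, then $a^{-p}G\to G_p$ uniformly on $[1,2]$, so $\|G\|_{H^{-1}}\gtrsim t^{-p/2}$. If $p=2$, then $G=(2+o(1))a^2$ uniformly on $[r_k/8,3r_k/8]$. Testing with a cutoff function of this interval gives $\|G\|_{H^{-1}}\gtrsim a^2\sqrt{r_k}$. Theorem~\ref{th:1} is proved.\qed

\section{Construction of multi-solitons}

\subsection{A shooting lemma}
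Let $N\geq1$. Let a finite group $\Gamma\subset O(N)$ act on $\{1,\dots,K\}$, preserving the signs. A configuration $y$ is \emph{symmetric} if $y_{Ok}=Oy_k$ for all $O\in\Gamma$. We consider closed sets of symmetric configurations of the form
\[
\Omega(t)=\{y:|\pi_i(t,y)|\leq1\text{ for }i=0,\dots,l\},
\]
where $l\geq0$ and the $\pi_i$ are smooth near these sets. Write $\pi=(\pi_1,\dots,\pi_l)$.

\begin{lemma}\label{le:shoot}
Assume that, for some $\eta>0$ and all large $t$, the following hold.
\begin{enumerate}
\item On $\Omega(t)$, $e^{-\theta r}\leq t^{-1-2\eta}$.
\item The map $\pi(t,\cdot):\Omega(t)\to[-1,1]^l$ has a continuous right inverse.
\item Let $y$ be a symmetric $C^1$ path with $y(t)\in\Omega(t)$ and $|\dot y-\FF(y)|\leq t^{-1-\eta/2}$ at time $t$. If $|\pi_0|=1$, then $\ddt|\pi_0|<0$. If $|\pi_i|=1$ for some $i\geq1$, then $\ddt|\pi_i|>0$.
\end{enumerate}
Then there is a solution of \eqref{nlkg} on some interval $[t_0,\infty)$ with $y(t)\in\Omega(t)$ and $\NN^2(t)\lesssim t^{-1-\eta}$.
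\end{lemma}

\begin{proof}
Let $t_0$ be large, and let $\mathcal B$ be the closed unit ball of the space of $\Gamma$-invariant vectors of $\RR^K$. For $(\beta,\xi)\in\mathcal B\times[-1,1]^l$, let $z\in\Omega(t_0)$ be the configuration with $\pi(t_0,z)=\xi$ given by (ii). We take the data $\vec u(t_0)=(R(z)+\e,0)$, where
\[
\e=\frac2{\nu_0}t_0^{-\frac{1+\eta}2}\,\Pi\sum_k\beta_kY_k
\]
and $\Pi$ is the $L^2$ projection onto the orthogonal complement of all the $\partial_iQ_k$. By uniqueness, the solution is $\Gamma$-invariant. So $z$ and $y$ remain symmetric, and $b$ remains invariant. We have $y(t_0)=z$ and, by \eqref{Eexp},
\[
t_0^{1+\eta}\MM_-(t_0)=-2|\beta|^2+o(1),\quad t_0^{1+\eta}\MM_+(t_0)<C_0,
\]
for some $C_0>1$ independent of $t_0$.

As long as $y\in\Omega(t)$ and $-1\leq t^{1+\eta}\MM_-\leq t^{1+\eta}\MM_+\leq C_0$, estimates \eqref{int} and \eqref{M1} give $\delta^2\lesssim t^{-1-2\eta}$ and $\NN^2\lesssim t^{-1-\eta}$. So the solution and its decomposition persist, and (iii) applies by \eqref{y}. By \eqref{M2}, $t^{1+\eta}\MM_\pm$ has a negative derivative whenever its modulus is at least $1$. Thus the bounds on $\pi_0$ and $\MM_+$ are preserved up to the first time $T_*\geq t_0$ at which
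\[
\max\big(-t^{1+\eta}\MM_-,|\pi_1|,\dots,|\pi_l|\big)\geq1.
\]
If this maximum equals $1$ at $T_*$, each function that realizes it has a positive derivative there.

Suppose that $T_*<\infty$ for all $(\beta,\xi)$. By this transversality and the continuity of the flow, $T_*$ is continuous in $(\beta,\xi)$. Hence so is the map
\[
(\beta,\xi)\mapsto\big(b(T_*),\pi(T_*,y(T_*))\big).
\]
This map does not vanish, because $t^{1+\eta}\MM_-\leq-1$ forces $b\neq0$ by \eqref{M1}. On the boundary of $\mathcal B\times[-1,1]^l$, we have $T_*=t_0$, and the scalar product of the map with $(\beta,\xi)$ is $b(t_0)\cdot\beta+|\xi|^2>0$. This contradicts Brouwer's theorem. So $T_*=\infty$ for some $(\beta,\xi)$.
\end{proof}

From now on, $s=\log t$ and a prime denotes $\mathrm d/\mathrm ds$. A time translation makes the solutions below global without affecting the claimed asymptotics.

\subsection{Aligned solitons}
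We prove Theorem~\ref{th:3} (i). Let $\sigma_k=(-1)^k$, and let $\Gamma$ be generated by $(x_1,x')\mapsto(x_1,-x')$, acting trivially on the indices. Symmetric configurations lie on the first axis, and we order them as $y_1<\dots<y_K$. Set $w_k=tg_0(y_{k+1}-y_k)$, $l=0$ and $\pi_0=\mathcal H(w)$.

On $\Omega(t)$, we have $w_k\asymp1$, so $y_{k+1}-y_k\sim\log t$, and assumption (i) holds for small $\eta$. Assumption (ii) only requires $\Omega(t)\neq\emptyset$. Along a path as in (iii), \eqref{LV} holds with an error $o(1)$. Hence $\mathcal H'=-(w-\gamma)\cdot D(w-\gamma)+o(1)<0$ when $\mathcal H=1$.

Lemma~\ref{le:shoot} applies. Since $\sum_k\FF_k=0$, the sum $\sum_ky_k$ is bounded by \eqref{y}. Thus $z_k/\log t\to(\lambda_k,0,\dots,0)$.\qed

\subsection{A hexagon pulled by a ring}
We prove Theorem~\ref{th:3} (ii). Let $\mathbf n(\vartheta)=(\cos\vartheta,\sin\vartheta,0)\in\RR^N$. For $j=0,\dots,5$, we place
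\begin{itemize}
\item positive solitons at $\rho_1\mathbf n(j\pi/3)$ and $\rho_2\mathbf n(j\pi/3)$, with $\rho_1<\rho_2$;
\item negative solitons at $\rho_3\mathbf n(j\pi/3+\pi/6)$, and one at the origin.
\end{itemize}
The group $\Gamma$ is generated by the symmetries of the hexagon and by $-\mathrm{Id}$ on the last $N-2$ coordinates. Symmetric configurations are parametrized by $(\rho_1,\rho_2,\rho_3)$.

Let $d_1=\rho_2-\rho_1$. In the triangle with vertices $0$, $\rho_2\mathbf n(0)$ and $\rho_3\mathbf n(\pi/6)$, let $d_2$ be the side opposite to $0$. Let $\varphi$ and $\psi=150^\circ-\varphi$ be the angles at the second and third vertices. Then $\rho_2=2d_2\sin\psi$ and $\rho_3=2d_2\sin\varphi$. Set
\[
\mathsf a=\cos\varphi,\quad\mathsf b=\cos\psi,\quad w_1=tg_0(d_1),\quad w_2=2tg_0(d_2).
\]
We use $(\psi,w_1,w_2)$ as coordinates, with $\psi\in[75^\circ,80^\circ]$ and $w_1,w_2\asymp1$.

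\emph{Distances.} We have $d_1\sim d_2\sim s$ and $\rho_1=(2\sin\psi-1+o(1))s$, where
\begin{equation}\label{num}
0.931<2\sin\psi-1<0.9697.
\end{equation}
The edges and radii of the inner hexagon have length $\rho_1$. Apart from these and the pairs at distance $d_1$ or $d_2$, the closest pairs are the images under $\Gamma$ of $\{\rho_1\mathbf n(0),\rho_3\mathbf n(\pi/6)\}$. Their distance is $(2\sin\frac\varphi2+o(1))s>1.1s$, and all remaining distances exceed $1.5s$. Thus $r=\rho_1$. As $p\geq\frac65$, we may take $\theta=1.09$. Then assumption (i) of Lemma~\ref{le:shoot} holds, since $0.93\,\theta>1$.

\emph{Reduced system.} A vertex of the inner hexagon is pushed outward by the center with force $g(\rho_1)$. Its two neighbors pull it inward with total force $2g(\rho_1)\cos60^\circ$. These forces cancel exactly. Hence, along a path as in (iii),
\[
\rho_1'=w_1+o(1),\quad\rho_2'=-w_1+\mathsf aw_2+o(1),\quad\rho_3'=\mathsf bw_2+o(1).
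\]
Since $d_2'=\mathsf a\rho_2'+\mathsf b\rho_3'$, it follows that
\[
d_1'=-2w_1+\mathsf aw_2+o(1),\quad d_2'=-\mathsf aw_1+(\mathsf a^2+\mathsf b^2)w_2+o(1).
\]
The two main terms equal $1$ at
\[
\bar w_1(\psi)=\frac{\mathsf a-\mathsf a^2-\mathsf b^2}{\mathsf a^2+2\mathsf b^2},\quad\bar w_2(\psi)=\frac{2-\mathsf a}{\mathsf a^2+2\mathsf b^2}.
\]
These numbers are positive because $0<\mathsf b\leq\mathsf a<\frac12$. Let $\tilde w_i=w_i-\bar w_i(\psi)$. Differentiating $\rho_3=2d_2\sin\varphi$ gives
\begin{equation}\label{psi}
2\mathsf ad_2\psi'=2\sin\varphi-\mathsf b\bar w_2+O(|\tilde w|)+o(1).
\end{equation}
In particular, $\psi'=o(1)$. From $w_i'=w_i(1-d_i')+o(1)$, we then get
\begin{equation}\label{wt}
\tilde w_1'=w_1(2\tilde w_1-\mathsf a\tilde w_2)+o(1),\quad\tilde w_2'=w_2\big(\mathsf a\tilde w_1-(\mathsf a^2+\mathsf b^2)\tilde w_2\big)+o(1).
\end{equation}

\emph{Transversality.} For a small constant $\epsilon>0$, take $l=2$ and
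\[
\pi_0=\frac{\tilde w_2}\epsilon,\quad\pi_1=\frac{\tilde w_1}{\mathsf a\epsilon},\quad\pi_2=\frac{\psi-77.5^\circ}{2.5^\circ}.
\]
Assumption (ii) holds, by choosing $\tilde w_2=0$. If $|\pi_0|=1$, then \eqref{wt} gives $|\pi_0|'\leq-\mathsf b^2w_2+o(1)<0$. If $|\pi_1|=1$, it gives $|\pi_1|'\geq w_1+o(1)>0$. Finally,
\[
2\sin\varphi-\mathsf b\bar w_2=\begin{cases}1.93\ldots-2.24\ldots<0&\text{at }\psi=75^\circ,\\1.87\ldots-1.62\ldots>0&\text{at }\psi=80^\circ.\end{cases}
\]
By \eqref{psi}, $|\pi_2|'>0$ when $|\pi_2|=1$, provided $\epsilon$ is small. So Lemma~\ref{le:shoot} applies, and \eqref{num} gives the bounds on the minimal distance.

\emph{Lower bound on the error.} The central soliton stays at the origin. Applying \eqref{int} to it and using \eqref{num}, we get
\[
\langle G,Q\rangle=p\sum_{z_j\neq0}\sigma_jJ(|z_j|)+O(e^{-\theta r})\gtrsim t^{-0.97},
\]
since the six inner vertices are positive and dominate the sum. On the other hand, \eqref{nlkg} gives $(\ddt+2\alpha)\langle\pt u,Q\rangle=\langle G,Q\rangle+O(\NN)$. Integrating on $[t,t+1]$, we find $\sup_{[t,t+1]}\NN\gtrsim t^{-0.97}$. By \eqref{best}, the same holds for any other choice of centers.\qed

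\end{document}
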